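\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Four-fermion production at the W-pair threshold\\ beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double-pole approximation for $e^+e^-\to WW\to4f$ is extended to the W-pair threshold, where Coulomb exchange between the slow W~bosons is combined with the non-factorizable photonic corrections to all orders. We then derive the complete electroweak corrections of relative order $\alpha^2/\beta^2$, $\alpha^2/\beta$ and $\alpha^3/\beta^3$, where $\beta$ is the W~velocity. Together with the known full $\cO(\alpha)$ corrections they give the fully differential cross section up to terms of order $\alpha^2$ without Coulomb enhancement. This accuracy was previously available only for the total cross section.
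\end{abstract}

\section{Introduction}

Future $e^+e^-$ colliders aim to determine the W-boson mass from $e^+e^-\to WW\to4f$ near threshold with an error of about $0.5$~MeV \cite{ecfa,schwinn}. There, one per cent in the cross section corresponds to roughly 17~MeV \cite{fkms}. Predictions must therefore be good to a few parts in $10^4$, and they are needed for distributions and with selection cuts.

The threshold region is difficult for two reasons. First, the double-pole approximation (DPA), in which Denner, Dittmaier, Roth and Wackeroth included the $\cO(\alpha)$ corrections in {\sc RacoonWW} \cite{racoon}, needs an energy several widths above threshold. At one loop this restriction was removed by the full calculation in the complex-mass scheme \cite{ee4f}. Second, the loop expansion does not order the corrections by size. The appropriate counting is
\begin{equation}
\alpha\sim\beta^2\sim\Gamma_W/M_W\sim\delta ,
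\label{count}
\end{equation}
and each Coulomb photon between the W~bosons contributes $\alpha/\beta\sim\delta^{1/2}$ \cite{coul}. A one-loop prediction thus has a relative error $\cO(\delta)$. Summing the Coulomb ladder \cite{fkms} lowers the error to $\cO(\delta^{3/2})$, the order at which a Coulomb photon combines with any other correction.

Actis, Beneke, Falgari and Schwinn \cite{abfs} computed the $\cO(\delta^{3/2})$ terms of the total cross section in the effective theory of Refs.~\cite{bcsz,bfssz}. They used the forward-scattering amplitude, from which non-factorizable corrections drop out \cite{fkm} and which does not give distributions. The sum of their result and the full one-loop correction is still the best prediction at threshold \cite{ecfa}. For distributions, the non-factorizable corrections are known at one loop \cite{nf}. Soft-photon exponentiation has been formulated for charged resonances \cite{jps} and has been combined with the full one-loop amplitude \cite{price}, but it does not supply the two-loop virtual terms. The closest results for top quarks are the first-order rescattering corrections in the presence of Coulomb binding, integrated over the top energy \cite{fkm,ps}, and the matching of Coulomb form factors to an off-shell one-loop calculation \cite{bach}.

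Here the fully differential cross section is obtained through $\cO(\delta^{3/2})$, so that the error is $\cO(\delta^2)$. Section~\ref{se:all} gives the threshold amplitude with any number of photons to all orders, Eq.~(\ref{master}). In Section~\ref{se:corr} the two- and three-loop terms are evaluated and combined with the full one-loop calculation; the result is Eq.~(\ref{xs}). The derivations use the method of regions \cite{bs}, as is usual at threshold.

\section{All-order predictions for $e^+e^-\to WW\to4f+n\gamma$ at threshold}
\label{se:all}

Let $\mu^2=M^2-\ri M\Gamma$ be the complex pole of the W~propagator, and let $k_\pm$ be the momenta of the fermion pairs from the $W^\pm$ decays. In the rest frame of $k_++k_-$ we write $k_\pm=(M+E_\pm,\pm\bp)$, $\beta=p/M$, and
\begin{equation}
\begin{gathered}
\cE=E_++E_-+\ri\Gamma,\qquad \kappa=\sqrt{-M\cE}\quad(\Re\kappa>0),\\
D_\pm=E_\pm-\frac{p^2}{2M}+\frac{\ri\Gamma}{2},\qquad D=D_++D_-=-\frac{p^2+\kappa^2}{M}.
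\end{gathered}
\label{kin}
\end{equation}
In the threshold region $E_\pm\sim\Gamma$. Logarithms are not counted in (\ref{count}), and fermion masses serve only as regulators. The angles between the charged fermions, including the beams, are of order one, which excludes forward-scattered $e^\pm$. QCD corrections are not considered.

This section works at leading power in $\beta$ and omits closed fermion loops at momenta below $M$. Both restrictions are lifted in Section~\ref{se:corr}, to the order needed there.

After the modes with momenta of order $M$ have been integrated out \cite{bcsz,bfssz}, production and decays are pointlike. The W~bosons are non-relativistic, their spin decouples, and the energetic fermions have eikonal couplings. We write each W~propagator as a sum over paths $\by_\pm(t)$ that start at the origin at $t=0$ and end at the decay time $t_\pm$. For given paths the integral over the photon field is Gaussian, as in Ref.~\cite{yfs}. The amplitude is then $\cM=\cH\cA$, where $\cH$ contains the three vertices and
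\begin{align}
\cA={}&-\int_0^\infty\!\rd t_+\rd t_-\;e^{\ri(E_++\ri\Gamma/2)t_++\ri(E_-+\ri\Gamma/2)t_-}\notag\\
&\times\int\mathcal{D}\by_+\mathcal{D}\by_-\;e^{\ri S_0}\,e^{-\ri\bp\cdot[\by_+(t_+)-\by_-(t_-)]}\,e^{X},
\label{path}\\
X={}&-\frac{e^2}{2}\int\rd^4x\,\rd^4x'\,J^\mu(x)J^\nu(x')\,\langle T A_\mu(x)A_\nu(x')\rangle .
\end{align}
Here $S_0$ is the free non-relativistic action and $J$ is the classical current of all charged lines. For $X=0$ one finds $\cA=1/(D_+D_-)$. Typical times are $t\sim1/\Gamma$ and typical distances are $r\sim1/(M\beta)$, so that $r/t\sim\beta$.

We split the current into three conserved parts, $J=J_0+J_++J_-$. The part $J_0$ consists of the incoming $e^\pm$ lines, which end at $t_0=0$. The part $J_\pm$ consists of the $W^\pm$ path and the rays of its decay fermions, with the path prolonged to $t<0$ by a line at rest at the origin. The two prolongations cancel in $J$, so their Coulomb energies are omitted everywhere. For a photon of energy $\omega\sim\Gamma$ the positions and velocities of the W~bosons are negligible, and
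\begin{equation}
\int\rd^4x\,e^{\ri kx}J_a^\mu(x)=\ri\,j_a^\mu(k)\,e^{\ri\omega t_a},\qquad
j_a^\mu(k)=\sum_{i\in a}q_i\frac{v_i^\mu}{v_i\cdot k},\qquad a=0,\pm .
\label{curr}
\end{equation}
The $v_i$ are four-velocities, and $q_i=Q_i$ for outgoing and $q_i=-Q_i$ for incoming lines. The W~boson counts as incoming in $j_\pm$.

{\it Factorizable corrections} are the terms of $X$ that are diagonal in $a$. In Coulomb gauge the charge of a W~boson interacts instantaneously, and it never coexists with its own decay products. The shape of the path therefore enters these terms only through the spatial W~current, which is $\cO(\beta)$. At leading power they are the constant soft factors of the on-shell subprocesses, and we absorb them into $\cH$. Thus $\cH$ is the product of the two on-shell decay amplitudes and the threshold production amplitude without its Coulomb singularity, divided by $(2M)^2$.

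{\it Non-factorizable corrections} are the mixed terms $X_{ab}$. Let $a$ be the earlier vertex and $t_{ab}=t_b-t_a>0$. For $x$ on $J_a$ and $x'$ on $J_b$ we use
\[
TA(x)A(x')=A(x')A(x)+\theta(x^0-x'^0)\,[A(x),A(x')] .
\]
The first term describes an on-shell photon. The second gives the retarded field $A_{\rm ret}[J_b]$ generated by $eJ_b$. Hence
\begin{equation}
X_{ab}=-A_{ab}\int\frac{\rd\omega}{\omega}\,e^{-\ri\omega t_{ab}}-\ri e\int\rd^4x\,J_a\cdot A_{\rm ret}[J_b].
\label{Xab}
\end{equation}
The oscillating factor limits $\omega$ to $1/t_{ab}\sim\Gamma$, which justifies the use of (\ref{curr}). With $\cosh\chi_{ij}=v_i\cdot v_j$ the coefficients are
\begin{equation}
A_{ab}=-\frac{\alpha}{4\pi^2}\int\rd\Omega\;\omega^2 j_a\cdot j_b
=-\frac\alpha\pi\sum_{i\in a,\,j\in b}q_iq_j\,\chi_{ij}\coth\chi_{ij}.
\end{equation}
For small masses $\chi\coth\chi\to\ln(2v_i\cdot v_j)$ unless both lines are at rest, in which case it equals one. Charge conservation removes the masses from the mixed terms, and
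\begin{equation}
\begin{gathered}
A_{00}=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big),\qquad
A_{0\pm}=\frac\alpha\pi\sum_{f\in\pm}Q_f\ln\frac{1+\cos\theta_f}{1-\cos\theta_f},\\
A_{+-}=\frac\alpha\pi\Big[1-\sum_{f\in+,\,g\in-}Q_fQ_g\ln\frac{1-\cos\theta_{fg}}{2}\Big].
\end{gathered}
\label{Aab}
\end{equation}
Here $\theta_f$ is the angle to the $e^-$ beam and $\theta_{fg}$ is the angle between $f$ and $g$.

We introduce a resolution energy $\omega_0\ll\Gamma$. The region $\omega<\omega_0$ in (\ref{Xab}) gives a real infrared-singular constant, which we put into $\cH$. In cross sections it cancels against the $ab$ interference of unresolved real photons. The region $\omega>\omega_0$ gives $A_{ab}\ln(\ri\bar\omega t_{ab})$, with $\bar\omega=e^{\gamma_E}\omega_0$.

The retarded term vanishes for $a=0$, because $J_++J_-$ generates no field at $t<0$. For the remaining pair, we label the W~boson that decays first by 1 and the other by 2, and set
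\[
t=t_2-t_1,\qquad \br(t')=\by_1(t')-\by_2(t'),\qquad \br=\br(t_1).
\]
A fermion from the first decay moves along the ray $(t_1+\tau,\,\by_1(t_1)+\bn_f\tau)$. The corresponding retarded time on the path of $W_2$ is $t_1+\tau-|\br+\bn_f\tau|$, which stays within $r$ of $t_1$.

For $t>r$ the fermion therefore does not see the second decay. It sees the Coulomb field of $W_2$ at its position at time $t_1$, up to $\cO(\beta)$. (With a small mass it does eventually enter the light cone of the second decay. Each charge $Q_g$ then contributes to its phase in proportion to $Q_g\,\rd\tau/\tau$, and the sum is unchanged because $\sum_gQ_g=Q_2$.) The region $t\lesssim r$ is a fraction $\beta$ of the time integral and produces an error $\cO(\alpha\beta)$. Since $Q_1Q_2=-1$ and $Q_fQ_2=-|Q_f|$, the retarded term is
\begin{multline}
\ri\alpha\int_0^{t_1}\frac{\rd t'}{r(t')}+\ri\alpha\sum_{f\in1}|Q_f|\int_0^{\tau_{\max}}\!\frac{\rd\tau}{|\br+\bn_f\tau|}\\
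=\ri\alpha\int_0^{t_1}\frac{\rd t'}{r(t')}-\ri\alpha\sum_{f\in1}|Q_f|\ln\frac{r+\bn_f\cdot\br}{2\tau_{\max}} .
\label{ret}
\end{multline}
Because $\sum_{f\in1}|Q_f|=1$, the infrared cutoff $\tau_{\max}$ produces the same constant phase for both orders of the decays. Such phases are also put into $\cH$.

The path integrals can now be done. Up to $t_1$ the pair evolves with $H=-\nabla^2/M-\alpha/r$. At $t_1$ its wave function is multiplied by the rescattering phase in (\ref{ret}), and afterwards $W_2$ moves freely. Each real photon supplies one factor (\ref{curr}). The amplitude with $n$ photons of energies $\omega_j>\omega_0$ is therefore $\cH\cA_n$, with
\begin{align}
\cA_n={}&-\sum_{1=\pm}\int_0^\infty\!\rd t_1\int_0^\infty\!\rd t\;e^{\ri\cE t_1+\ri D_2t}\,\psi_1(t_1)\,
(\ri\bar\omega t_+)^{A_{0+}}(\ri\bar\omega t_-)^{A_{0-}}(\ri\bar\omega t)^{A_{+-}}\notag\\
&\times\prod_{j=1}^n\Big[e\sum_a\varepsilon_j^*\cdot j_a(k_j)\,e^{\ri\omega_jt_a}\Big],
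\label{master}\\
\psi_1(t_1)={}&\int\rd^3\br\;e^{-\ri\bp_1\cdot\br}\,\Phi_1(\br)\,\langle\br|e^{-\ri Ht_1}|\mathbf 0\rangle,\qquad
\Phi_1=\prod_{f\in1}(r+\bn_f\cdot\br)^{-\ri\alpha|Q_f|}.
\notag
\end{align}
The sum runs over the two choices of $W_1$, whose momentum is $\bp_1=\pm\bp$. Equation~(\ref{master}) replaces the DPA at threshold. It is gauge independent and holds to all orders in $\alpha/\beta$ and $\alpha$.

The function $\psi_1$ is most easily given through $G_1(\cE)=\ri\int_0^\infty\rd t_1\,e^{\ri\cE t_1}\psi_1(t_1)$. Define
\[
\nu=\frac{\alpha M}{2\kappa},\qquad \Lambda(z)=\ln\frac{z+\kappa}{z-\kappa},
\]
and let all $z$ integrals run along $z=\kappa+y$ with $y\ge0$. The standard S- and P-wave Coulomb Green functions \cite{fkms,bfk}, for the sources $\delta^3(\br)$ and $-\ri\nabla\delta^3(\br)$, can be written as
\begin{equation}
G(r)=\frac{M}{4\pi}\int_\kappa^\infty\!\rd z\,e^{\nu\Lambda-zr},\qquad
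\mathbf G(\br)=\frac{\ri M\br}{8\pi}\int_\kappa^\infty\!\rd z\,(z^2-\kappa^2)\,e^{\nu\Lambda-zr}.
\label{green}
\end{equation}
An integration by parts shows that both are annihilated by $H-\cE$ for $r>0$. Their leading singularities at $r=0$ are those of the free solutions. It follows that
\begin{equation}
G_1=-M\int_\kappa^\infty\!\rd z\,e^{\nu\Lambda}\,\partial_zY(z),\qquad
Y(z)=\int\rd^3\br\,e^{-\ri\bp_1\cdot\br}\,\Phi_1(\br)\,\frac{e^{-zr}}{4\pi r}.
\label{G1}
\end{equation}

In a two-body decay the fermions move along $\pm\bn$. Let $\xi$ and $\xi'$ be their values of $\ri\alpha|Q_f|$, and put $p_\parallel=\bp_1\cdot\bn$. We use $x^{-\xi}=\int_0^\infty\rd\sigma\,\sigma^{\xi-1}e^{-\sigma x}/\Gamma(\xi)$, continued from $\Re\xi>0$, and an integral of Nordsieck type \cite{nord},
\[
\int\frac{\rd^3\br}{4\pi r}\,e^{-\ri\bp_1\cdot\br-zr-\sigma(r+\bn\cdot\br)-\sigma'(r-\bn\cdot\br)}
=\frac1{z^2+p^2+2\sigma(z-\ri p_\parallel)+2\sigma'(z+\ri p_\parallel)+4\sigma\sigma'}.
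\]
The $\sigma$ and $\sigma'$ integrals are of Euler type and give
\begin{equation}
Y=\frac{\Gamma(1-\xi)\Gamma(1-\xi')\,(z^2+p^2)^{\xi+\xi'-1}}{[2(z-\ri p_\parallel)]^{\xi}\,[2(z+\ri p_\parallel)]^{\xi'}}\;
{}_2F_1\Big(\xi,\xi';1;\frac{p_\parallel^2-p^2}{z^2+p_\parallel^2}\Big).
\label{Y}
\end{equation}
For a leptonic decay $\xi'=0$, and the hypergeometric function equals one.

\section{Electroweak radiative corrections to $e^+e^-\to4f$ beyond one loop}
\label{se:corr}

\subsection{Relevance of two- and three-loop corrections}

Let $\cM^{(n)}$ be the full $n$-loop amplitude in the complex-mass scheme, with $\alpha=\alpha(0)$ in the relative corrections. Compared with the leading Born amplitude, it consists of terms $\alpha^n\beta^k\sim\delta^{n+k/2}$. Each negative power of $\beta$ needs one Coulomb photon, so $k\ge-n$. Beyond the exactly known $\cM^{(0)}$ and $\cM^{(1)}$ \cite{ee4f}, an accuracy of $\delta^{3/2}$ therefore requires three kinds of terms:
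\begin{enumerate}
\item[(i)] two or three Coulomb photons at leading power;
\item[(ii)] two Coulomb photons and a vertex of order $\beta$;
\item[(iii)] one Coulomb photon and a correction of order $\alpha\beta^0$.
\end{enumerate}

In class (ii) only the production vertex matters. Corrections to the kinetic energy and to the Coulomb potential start at relative order $\beta^2$, and so do the singly-resonant diagrams. The decay vertices depend on $\bp$ at $\cO(\beta)$, but they come after the ladder and involve only external momenta.

We accordingly expand the on-shell tree amplitude for production as $P_0^{ij}+P_1^{ijk}p^k+\cO(p^2)$. The Cartesian polarization indices $i,j$ refer to the W~rest frames reached by pure boosts. Contracting the two terms with the decay amplitudes and propagators defines $\cM_S$ and $\cM_P$, and
\begin{equation}
\cM^{(0)}=\cM_S+\cM_P+\cO(\beta^2).
\label{M0}
\end{equation}

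In class (iii), the hard corrections to production, decays and propagator residues are contained in $\cH$. The photonic corrections are contained in (\ref{master}). Hard corrections to the Coulomb vertex cancel at small momentum transfer by charge universality. Z and Higgs exchange are contact interactions, which start at order $\alpha\beta$. The only further contribution is the vacuum polarization of the Coulomb photon \cite{abfs}. Fermion loops in any other soft photon line are of order $\alpha^2\beta^0$.

\subsection{Two- and three-loop corrections in threshold approximation}

{\it Coulomb corrections} multiply $\cM_S$ and $\cM_P$ by factors $C_S$ and $C_P$, which are the Fourier transforms of (\ref{green}) divided by their free values. With $u=(z^2-\kappa^2)/(z^2+p^2)$, and $l=0,1$ for $S,P$, they are
\begin{equation}
C_l=\int_{z=\kappa}^{\infty}\rd(u^{l+1})\,e^{\nu\Lambda}
=1+\alpha M\int_\kappa^\infty\rd z\,\frac{u^l\,e^{\nu\Lambda}}{z^2+p^2}.
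\label{Cl}
\end{equation}
The second form follows by parts, using $\Lambda'=-2\kappa/(z^2-\kappa^2)$. The factor $C_S$ is that of Ref.~\cite{fkms}.

We expand $C_S=1+\sum c_n$ and $C_P=1+\sum d_n$ in $\alpha$, and abbreviate $w=\kappa+\ri p$ and $w'=\kappa-\ri p$. The substitution $x=(z-\kappa)/(z+\kappa)$ and partial fractions give
\begin{equation}
c_n=\frac{\alpha M}{2\ri p}\,\nu^{n-1}\Big[\Li_n\Big(-\frac{w'}{w}\Big)-\Li_n\Big(-\frac{w}{w'}\Big)\Big],\qquad
c_1=\frac{\alpha M}{2\ri p}\ln\frac{w}{w'} .
\label{cn}
\end{equation}
For the P~wave we insert
\[
\frac{u}{z^2+p^2}=\frac{p^2-\kappa^2}{2p^2}\,\frac1{z^2+p^2}-\frac{p^2+\kappa^2}{2p^2}\,\partial_z\frac{z}{z^2+p^2}
\]
and integrate by parts once more. This yields
\begin{equation}
d_1=\frac{p^2-\kappa^2}{2p^2}\,c_1+\frac{\alpha M\kappa}{2p^2},\qquad
d_2=\frac{p^2-\kappa^2}{2p^2}\,c_2-\frac{\alpha^2M^2}{4p^2}\Big(\ln\frac{w}{2\kappa}+\ln\frac{w'}{2\kappa}\Big).
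\end{equation}
Only the following combination will be needed:
\begin{align}
\Delta_P&=d_2-c_2-c_1(d_1-c_1)\notag\\
&=\frac{p^2+\kappa^2}{2p^2}(c_1^2-c_2)-\frac{\alpha M\kappa}{2p^2}\,c_1-\frac{\alpha^2M^2}{4p^2}\Big(\ln\frac{w}{2\kappa}+\ln\frac{w'}{2\kappa}\Big).
\label{DP}
\end{align}

{\it Vacuum polarization} adds a superposition of Yukawa potentials of mass $\sqrt{s'}$ to the Coulomb potential. The weight is $(\alpha/3\pi)R(s')\,\rd s'/s'$, where $R$ is the usual ratio of cross sections, including leptons. At first order a Yukawa potential gives $c_1$ with $\kappa\to\kappa+\sqrt{s'}$, so
\begin{equation}
\Delta_{\rm VP}=\frac{\alpha}{3\pi}\int\frac{\rd s'}{s'}\,R(s')\,\frac{\alpha M}{2\ri p}\ln\frac{w+\sqrt{s'}}{w'+\sqrt{s'}} .
\label{DVP}
\end{equation}

{\it Non-factorizable corrections} follow from (\ref{master}) with $n=0$, expanded to first order in the $A_{ab}$ and in the rescattering phase. By (\ref{Xab}), a photon that connects the initial state to the $W^\pm$ decay replaces $E_\pm$ by $E_\pm-\omega$. A photon between the two decays replaces $D_2$ by $D_2-\omega$ and leaves $\cE$ unchanged. Up to a common phase, (\ref{Y}) gives
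\[
Y=\frac{1+\ri\alpha\sum_{f\in1}|Q_f|L_f(z)}{z^2+p^2},\qquad
L_f(z)=\ln(z+\ri p)+\ln(z-\ri p)-\ln(z-\ri\bp_1\cdot\bn_f).
\]
Each order of the decays contributes $-G_1/D_2$, which is a fraction $D_1/D$ of the Born amplitude. Without Coulomb photons the relative correction is therefore
\begin{equation}
\eta=\sum_\pm A_{0\pm}\ln\frac{\omega_0}{-D_\pm}
+\sum_{1=\pm}\frac{D_1}{D}\Big[A_{+-}\ln\frac{\omega_0}{-D_2}+\ri\alpha\sum_{f\in1}|Q_f|L_f(\kappa)\Big].
\label{eta}
\end{equation}
With one Coulomb photon it is $c_1\eta+\Delta_{\rm nf}$, where
\begin{align}
\Delta_{\rm nf}&=-\sum_\pm A_{0\pm}I_\pm+\ri\alpha\sum_{1=\pm}\frac{D_1}{D}\sum_{f\in1}|Q_f|\,R_f,
\label{Dnf}\\
I_\pm&=\int_0^\infty\frac{\rd\omega}{\omega}\,\frac{D_\pm}{D_\pm-\omega}\,\big[c_1(\cE-\omega)-c_1(\cE)\big],
\label{Iint}\\
R_f&=-(p^2+\kappa^2)\,\nu\int_\kappa^\infty\rd z\,\Lambda\;\partial_z\frac{L_f(z)-L_f(\kappa)}{z^2+p^2}\notag\\
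&=-\alpha M\int_\kappa^\infty\rd z\,\Big[\frac1{z^2-\kappa^2}-\frac1{z^2+p^2}\Big]\big[L_f(z)-L_f(\kappa)\big].
\label{Rint}
\end{align}
The $A_{+-}$ term is absent from $\Delta_{\rm nf}$ because it factorizes from the Coulomb exchange. The remainder $\Delta_{\rm nf}$ is free of infrared and mass singularities.

Both integrals reduce to the function
\begin{align}
F(a,x)&=\int_0^\infty\rd y\,\Big(\frac1y-\frac1{y+a}\Big)\ln\Big(1+\frac yx\Big)\notag\\
&=\frac{\pi^2}6-\Li_2\Big(1-\frac ax\Big)-\Big[\ln\frac ax-\ln a+\ln x\Big]\ln\Big(1-\frac ax\Big).
\label{F}
\end{align}
The two forms agree because both vanish at $a=0$ and have the $a$-derivative $(\ln a-\ln x)/(a-x)$.

In (\ref{Iint}) we put $M\omega=z^2-\kappa^2$ and $b_\pm^2=\kappa^2+MD_\pm$. The contour can be moved to $z=\kappa+y$, since the domain $\Re z>0$, $\Im z^2\le-M\Gamma$ contains both contours and none of the points $\pm b_\pm$, $\pm\ri p$, $-\kappa$. The measure and the bracket become
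\[
\rd y\,\Big[\frac1y+\frac1{y+2\kappa}-\frac1{y+\kappa-b_\pm}-\frac1{y+\kappa+b_\pm}\Big],\qquad
\frac{\alpha M}{2\ri p}\Big[\ln\Big(1+\frac yw\Big)-\ln\Big(1+\frac y{w'}\Big)\Big].
\]
In (\ref{Rint}), with $w_f=\kappa-\ri\bp_1\cdot\bn_f$, the last bracket is $\ln(1+y/w)+\ln(1+y/w')-\ln(1+y/w_f)$. Partial fractions then give
\begin{align}
I_\pm&=\frac{\alpha M}{2\ri p}\big[h_\pm(w)-h_\pm(w')\big],\notag\\
h_\pm(x)&=F(\kappa-b_\pm,x)+F(\kappa+b_\pm,x)-F(2\kappa,x),
\label{Iclosed}\\[1ex]
R_f&=-\alpha M\big[g(w)+g(w')-g(w_f)\big],\notag\\
g(x)&=\frac{F(2\kappa,x)}{2\kappa}-\frac{F(w,x)-F(w',x)}{2\ri p}.
\label{Rclosed}
\end{align}

We can now assemble the virtual amplitude. Let $N=(\cH^{(1)}+\eta\,\cH^{(0)})/(D_+D_-)$, where $\cH^{(n)}$ is the $n$-loop term of $\cH$, and let $\Delta_S=\Delta_{\rm nf}+\Delta_{\rm VP}$. Then
\begin{align*}
\cM^{(1)}&=c_1\cM_S+d_1\cM_P+N+\cO(\alpha\beta),\\
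\cM^{(2)}&=c_2\cM_S+d_2\cM_P+c_1N+\Delta_S\cM_S+\cO(\alpha^2),\\
\cM^{(3)}&=c_3\cM_S+\cO(\alpha^3/\beta^2).
\end{align*}
The first line and (\ref{M0}) eliminate $N$ and $\cM_S$, with the result
\begin{equation}
\cM=C_S\Big[(1-c_1+\Delta_S)\,\cM^{(0)}+\cM^{(1)}+\Delta_P\,\cM_P\Big]+\cO(\delta^2).
\label{amp}
\end{equation}
No hard loop integral is needed beyond those already in $\cM^{(1)}$.

{\it Real corrections} are of relative order $\alpha$, so they need only the leading Coulomb factor. For $\omega\sim\Gamma$, (\ref{master}) with $n=1$ shows that the Coulomb factor depends on where the photon is emitted. Let $C(q,q')$ denote $C_S$ for the pair momenta $q$ and $q'$, and define
\begin{gather*}
C^{0}=C(k_+,k_-),\qquad C^{+}=C(k_++k,k_-),\qquad C^{-}=C(k_+,k_-+k),\\
V_0=\frac{j_0}{(k_+^2-\mu^2)(k_-^2-\mu^2)},\qquad
V_\pm=\frac{j_\pm}{[(k_\pm+k)^2-\mu^2]\,(k_\mp^2-\mu^2)},
\end{gather*}
where the W~velocity in $j_\pm$ is taken along $k_\pm$. The radiative amplitude is proportional to $\varepsilon^*\cdot\sum_aC^aV_a$. The full tree-level result $|\cM^{(0)}_\gamma|^2$ therefore has to be multiplied by
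\begin{equation}
K=\frac{|C^0V_0+C^+V_++C^-V_-|^2}{|V_0+V_++V_-|^2},\qquad |V|^2=-V\cdot V^*.
\label{K}
\end{equation}
The same factor is correct for $\omega\gg\Gamma$. In that case a doubly-resonant configuration needs the photon to come from a decay. The corresponding $V_\pm$ dominates, and $K\to|C^\pm|^2$ whatever the form of the radiative decay amplitude. The terms of the radiative amplitude that are suppressed by $\beta$ receive the wrong Coulomb factor, but this affects the cross section only at order $\alpha\cdot\beta\cdot\alpha/\beta=\alpha^2$.

\subsection{Results for the differential cross section}

Squaring (\ref{amp}) and adding the real corrections gives
\begin{align}
\rd\sigma={}&\frac{\rd\Phi_{4f}}{2s}\,|C_S|^2\Big\{\big[1+2\Re(\Delta_S-c_1)\big]|\cM^{(0)}|^2
+2\Re\Big[\cM^{(0)*}\big(\cM^{(1)}+\Delta_P\cM_P\big)\Big]\Big\}\notag\\
&+\frac{\rd\Phi_{4f\gamma}}{2s}\,K\,|\cM^{(0)}_\gamma|^2 ,
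\label{xs}
\end{align}
with a relative error $\cO(\delta^2)$. The universal functions are given in (\ref{Cl}), (\ref{cn}), (\ref{DP})--(\ref{K}).

Expanded to first order in $\alpha$, (\ref{xs}) is exactly the result of Ref.~\cite{ee4f}. In the soft limit all $C^a$ coincide, and in each collinear limit a single $V_a$ dominates. In all these limits $K$ tends to $|C_S|^2$ for the underlying four-fermion configuration. Singularities therefore cancel as they do at one loop, and any cuts and photon recombination can be applied.

Configurations with a W~boson far off shell make up a fraction $\delta^{1/2}$ of the integrated cross section \cite{bfssz}. They have no Coulomb enhancement, so their one-loop treatment suffices at this order.

A first check comes from summing (\ref{master}) over all photons and integrating over $E_\pm$ at fixed $E=\sqrt s-2M$. We write energy conservation as $\int\rd T\,e^{\ri T(E-E_+-E_--\sum\omega_j)}/2\pi$ and put primes on the times of the conjugate amplitude. The photon sum exponentiates to
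\[
\prod_{a,b}\big[\ri\bar\omega\,(T+t_b'-t_a-\ri0)\big]^{-A_{ab}},
\]
and the $E_\pm$ integrals set $t_\pm'=t_\pm-T$. The six factors with $a\ne b$ then cancel the three virtual powers in the amplitude and the three in its conjugate. The factors with $a=b=\pm$ no longer depend on the times; they are the bremsstrahlung corrections to the decays. Only $(\ri\bar\omega T)^{-A_{00}}$ remains. Since $t'=t$, the two orders of the decays do not interfere. The W~momentum distribution at fixed decay angles is thus, to all orders at leading power,
\begin{equation}
\frac{\rd\sigma}{\rd^3\bp\,\rd\Omega_+\rd\Omega_-}\propto|\cH|^2\int_0^\infty\rd\omega\,\omega^{A_{00}-1}\sum_{1=\pm}\big|G_1(E-\omega+\ri\Gamma)\big|^2 ,
\label{pdist}
\end{equation}
with $G_1$ from (\ref{G1}) and (\ref{Y}).

Because $|\Phi_1|=1$, the integral of $|G_1|^2$ over $\rd^3\bp/(2\pi)^3$ equals $\Im G(0)/\Gamma$. All non-factorizable corrections cancel, as required by Ref.~\cite{fkm}, and they do so at fixed decay angles. What is left is the Coulomb Green function convoluted with initial-state radiation. This is the structure found in Ref.~\cite{abfs}; the non-logarithmic constants, which here come from $\cM^{(1)}$, have not been compared.

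A second check is the limit $\Gamma\ll E\ll M$, where the ordinary DPA applies and $\kappa\to-\ri p$. For isotropic decays $A_{0\pm}$ and $A_{+-}$ average to zero, and (\ref{cn}) and (\ref{eta}) give
\[
2\Re(c_1+\eta)\to\frac{\pi\alpha}{2\beta}-\alpha\Big(\frac1\beta-2\Big)\arctan\frac{\Re D}{\Gamma}.
\]
The bracket reproduces the first two terms of the factor $(1-\beta)^2/\beta$ with which Chapovsky and Khoze described the one-loop non-factorizable correction \cite{ck}.

The two-loop functions can be tested in the same limit, where the paths are classical and $r=2\beta t_1$. For $|D_-|\ll|D_+|$ the $W^+$ decays first, and the $t_1$ integral is
\[
\int_0^\infty\rd t_1\,e^{\ri Dt_1}\,t_1^{x}\propto\Gamma(1+x)\,(-\ri D)^{-x},\qquad x=\frac{\ri\alpha}{2\beta}+A_{0+}-\ri\alpha .
\]
The quadratic term of $\ln\Gamma(1+x)$ predicts $\Delta_{\rm nf}=(\pi^2/6)(\ri\alpha/2\beta)(A_{0+}-\ri\alpha)$. Using $F(x,x)=\pi^2/6$ and $F(0,x)=0$, Eqs.~(\ref{Iclosed}) and (\ref{Rclosed}) give $I_+=R_f=-(\pi^2/6)\,\ri\alpha/2\beta$ and $I_-=0$, in agreement with this prediction.

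The size of the corrections can be read off at $p=0$ and $E_+=E_-$, where $c_1=\alpha M/\kappa$ and the integrals are elementary:
\begin{equation}
\Delta_{\rm nf}=c_1\Big\{\big[2\sqrt2\ln(1+\sqrt2)-3\ln2\big](A_{0+}+A_{0-})-\ri\alpha\Big(\frac{\pi^2}{8}-1\Big)\Big\}.
\end{equation}
For $E=0$, $M=80.4$~GeV and $\Gamma=2.09$~GeV one has $2\Re c_1=6.4\%$. Vacuum polarization raises this by about 4\% of itself, or roughly $0.3\%$ of the cross section. The factor $|C_S|^2$ similarly changes the cross section by $0.06\%$ for each per cent of the remaining one-loop correction. Rescattering contributes $1.1\times10^{-4}$ to $2\Re\Delta_{\rm nf}$. For leptonic decays with $\cos\theta_{\ell^\pm}=\pm0.8$, the interference with the initial state contributes $2.7\times10^{-4}$. These terms are comparable to, or larger than, the experimental goal.

Equation~(\ref{xs}) is not a full two-loop result. The hard two-loop corrections and the other terms of order $\alpha^2\beta^0$ are not calculated here, and numerically they may compete with $\Delta_{\rm nf}$. The part of them that is enhanced by $\ln(s/m_e^2)$ should be added with structure functions, as in Refs.~\cite{racoon,abfs}. The numbers above are evaluations of the formulas at one phase-space point. A study with realistic cuts requires the weights in (\ref{xs}) to be added to a one-loop generator, which has not been done.

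\end{document}
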